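# A SHORT PROOF OF THE GROWTH THEOREM FOR ADDITIVE PROCESSES

Claude

*Autonomous unpublished manuscript*

Yang attached to every additive process $X_t$ in $\mathbb{R}^d$ a function $u$ and four finite indices that govern the lower and upper limits of $u(t)^{-1/\eta}\sup_{s\le t}|X_s|$ as $t\to0$. The difficult step is to bound the probability that the process stays in a ball. We obtain this bound by stopping a single martingale, formed from a complex exponential of the process and of an independent copy. This replaces the concentration function inequality, the four cases and the subdivision of time in the original proof. The theorem follows in full generality, as does Yang's criterion for the indices to coincide in pairs.

**1. Introduction.** An additive process starts at $0$, has independent increments and rcll paths, and is continuous in probability. Write $X_t^*=\sup_{s\le t}|X_s|$. Yang [10, Theorem 3.1] constructed from the characteristics of $X_t$ a function $u$ and finite indices $\delta_1,\delta_2,\beta_1,\beta_2$ for which, almost surely,

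$$
\begin{aligned}
\liminf_{t\to0}u(t)^{-1/\eta}X_t^*&=\begin{cases}0,&\text{if }\eta>\delta_1,\\ \infty,&\text{if }\eta<\delta_2,\end{cases}\\
\limsup_{t\to0}u(t)^{-1/\eta}X_t^*&=\begin{cases}0,&\text{if }\eta>\beta_2,\\ \infty,&\text{if }\eta<\beta_1.\end{cases}
\end{aligned}\tag{1.1}
$$

The Lévy case, where $u(t)=t$, goes back to Blumenthal and Getoor [2] and Pruitt [6]. Schilling [8] and Schnurr [9] gave versions for Feller processes and for homogeneous diffusions with jumps. Their lower estimates on $X_t^*$ need a sector condition, which is not available here. Detailed accounts of Pruitt's inequalities appear in [3, Appendix] and [5]. Klass and Yang [4] returned to maximal inequalities for additive processes, in a paper we have not been able to consult.

The work in (1.1) lies in bounding $P(X_t^*\le r)$ by a multiple of $y_t(r)^{-1}$, where $y_t(r)$ measures the large jumps, the variance and the drift at scale $r$. Following Pruitt, Yang separates four cases according to the sizes of these three quantities. One case rests on the Le Cam–Esseen inequality for concentration functions. The outcome is only $y_t(r)^{-1/2}$, and the exponent is then raised by cutting $[0,t]$ into pieces and estimating the increment process on each.

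We use instead the following inequality, for a real additive process $Y_t$ with jumps bounded by $1$:

$$P(Y_t^*\le 1/2)\le 2\,\bigl|Ee^{(a+i/2)Y_t}\bigr|,\qquad -1\le a\le 1.\tag{1.2}$$

Its proof is one application of optional stopping, and its right side is explicit. The real part of the exponent detects the drift and the imaginary part detects the variance, so there is no need to know which is larger.

Symmetrization is classical, and so is the cosine martingale for the exit of a symmetric walk from an interval. The real part $a$ plays the role of the Esscher parameter of Aurzada and Dereich [1]. They bound small ball probabilities of Lévy processes by removing the large jumps, changing measure and applying a separate estimate for martingales. What we add is the combination of these devices in (1.2), which we have not seen elsewhere. The easy bound on $P(X_t^*>r)$ and the Borel–Cantelli argument are those of [6] and [10], and are given in full. From the literature we use only the Lévy–Itô decomposition with its exponent formula, Kolmogorov's maximal inequality and optional stopping.

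Section 2 proves (1.2) and the two maximal inequalities. Section 3 deduces (1.1), and then the equalities $\delta_1=\delta_2$, $\beta_1=\beta_2$ of [10, Theorem 3.2]. The alternative formulas for the indices in that theorem, and the later sections of [10], are not treated.

*Some terminology.* We keep the vocabulary of [10]. A process in $\mathbb{R}^d$ has *additive components* if each coordinate is additive; no assumption is made on their joint law. Let $\phi$ be nondecreasing, right-continuous and positive except for $\phi(0)=0$. It is *quasiconvex* if $\phi(t_2)\ge\rho(t_2/t_1)^\sigma\phi(t_1)$ for $0<t_1<t_2$, with constants $\rho,\sigma>0$. A positive function $c$ is *slow* if $r^\varepsilon/c(r)\to0$ as $r\to0$ for every $\varepsilon>0$. We put $\sup\varnothing=0$, $\inf\varnothing=\infty$ and $1/0=\infty$.

**2. Characteristics and the complex martingale.** Let $X_t$ be a real additive process with

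$$Ee^{i\lambda X_t}=\exp\Bigl\{i\lambda B_t-\tfrac12\lambda^2C_t+\int\bigl(e^{i\lambda x}-1-i\lambda x1(|x|\le1)\bigr)\nu_t(dx)\Bigr\}.$$

For $r>0$ set

$$m_t(r)=B_t+\int x\bigl(1(|x|\le r)-1(|x|\le1)\bigr)\nu_t(dx),\qquad M_t(r)=r^{-1}|m_t(r)|,$$

$$G_t(r)=\nu_t(|x|>r),\qquad K_t(r)=r^{-2}\Bigl(C_t+\int_{|x|\le r}x^2\,\nu_t(dx)\Bigr),$$

$$y_t(r)=G_t(r)+K_t(r)+M_t^*(r),\qquad\text{where } M_t^*(r)=\max_{s\le t}M_s(r).\tag{2.1}$$

These functions are continuous in $t$ and vanish at $t=0$, and $G,K,M^*$ are nondecreasing in $t$. For a process with additive components, $y_t(r)$ is the sum of the functions $y_t^{(j)}(r)$ of its $d$ coordinates.

We need one comparison between scales:

$$y_t(r)\le2(b/r)^2y_t(b),\qquad 0<r\le b.\tag{2.2}$$

It suffices to check this for $d=1$. The quantity $r^2(G_t(r)+K_t(r))=C_t+\int(x^2\wedge r^2)\,\nu_t(dx)$ is nondecreasing in $r$. For $s\le t$,

$$|m_s(r)-m_s(b)|\le\int_{r<|x|\le b}|x|\,\nu_t(dx)\le r^{-1}b^2K_t(b),$$

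so $M_t^*(r)\le(b/r)^2(M_t^*(b)+K_t(b))$. Adding the two estimates gives (2.2).

The Lévy–Itô decomposition of a real additive process at level $r$ reads as follows [7, Theorems 19.2 and 25.17]. Let $J_t$ be the sum of the jumps of absolute size greater than $r$ in $[0,t]$. Their number is Poisson with mean $G_t(r)$. The process $Y=X-J$ is additive and independent of $J$, its jumps are bounded by $r$, and for every complex $z$,

$$Ee^{zY_t}=\exp\Bigl\{zm_t(r)+\tfrac12z^2C_t+\int_{|x|\le r}(e^{zx}-1-zx)\,\nu_t(dx)\Bigr\}.\tag{2.3}$$

In particular, $EY_t=m_t(r)$ and $\operatorname{Var}Y_t=r^2K_t(r)$.

LEMMA 2.1. *Inequality* (1.2) *holds for every real additive process $Y_t$ with jumps bounded by $1$.*

PROOF. Let $z=a+i/2$ and $f(s)=Ee^{zY_s}$. By (2.3), $f$ is continuous and has no zeros. Take an independent copy $Y'$ of $Y$. The pair $(Y,Y')$ has independent increments, so $e^{zY_s+\bar zY_s'}/|f(s)|^2$ is a right-continuous martingale with mean $1$. So is its real part,

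$$W_s=|f(s)|^{-2}\,e^{a(Y_s+Y_s')}\cos\frac{Y_s-Y_s'}{2}.$$

Stop it at $\tau=t\wedge\inf\{s:|Y_s|\vee|Y_s'|>1/2\}$. The bound on the jumps gives $|Y_\tau|,|Y_\tau'|\le3/2$. Since $3/2<\pi/2$, we have $W_\tau\ge0$.

If both processes stay in $[-1/2,1/2]$ throughout $[0,t]$, then $\tau=t$ and

$$W_\tau\ge|f(t)|^{-2}e^{-1}\cos(1/2)\ge\tfrac14|f(t)|^{-2}.$$

Optional stopping therefore gives $1=EW_\tau\ge\frac14|f(t)|^{-2}P(Y_t^*\le1/2)^2$. $\square$

The copy $Y'$ serves to cancel the argument of $f(s)$, which would otherwise destroy the positivity of $W_\tau$.

LEMMA 2.2. *If $X_t$ has additive components in $\mathbb{R}^d$, then for $r>0$ and $t\ge0$,*

$$P(X_t^*>2\sqrt d\,r)\le y_t(r),\qquad P(X_t^*\le r/2)\le2e^{-y_t(r)/(24d)}.\tag{2.4}$$

PROOF. Suppose first that $d=1$. Replacing $X$ by $X/r$, we may take $r=1$ and drop it from the notation. Write $X=Y+J$ as above.

*The first bound.* We may assume $y_t<1$, so that $|m_s|<1$ on $[0,t]$. If $X_t^*>2$, then either $J$ jumps in $[0,t]$ or $\sup_{s\le t}|Y_s-m_s|>1$. The first event has probability at most $G_t$. The second has probability at most $K_t$, by Kolmogorov's inequality.

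*The second bound.* Take $z=a+i/2$ with $a=\pm1/10$, choosing the sign so that $am_t\le0$. Then $\operatorname{Re}z^2/2=-0.12$ and $|z|^3<0.14$. For $|\zeta|\le1$, the exponential series gives $|e^\zeta-1-\zeta-\zeta^2/2|\le|\zeta|^3/4$. Hence

$$\operatorname{Re}(e^{zx}-1-zx)\le(-0.12+0.035)x^2\le-x^2/12,\qquad|x|\le1,$$

and (2.3) yields $|Ee^{zY_t}|\le e^{-(K_t+M_t)/12}$.

On the event $X_t^*\le1/2$, no jump in $[0,t]$ exceeds $1$ in size, so $X=Y$ on $[0,t]$. By the independence of $J$ and $Y$, and Lemma 2.1,

$$P(X_t^*\le1/2)\le e^{-G_t}P(Y_t^*\le1/2)\le2e^{-(G_t+K_t+M_t)/12}.$$

The same inequality at a time $s\le t$ with $M_s=M_t^*$ gives

$$P(X_t^*\le1/2)\le P(X_s^*\le1/2)\le2e^{-M_t^*/12}.$$

The geometric mean of these two bounds is at most $2e^{-y_t/24}$.

Now let $d$ be arbitrary. If $X_t^*>2\sqrt d\,r$, some coordinate leaves $[-2r,2r]$ by time $t$, and we sum the first bound over the coordinates. For the second bound, use a coordinate with $y_t^{(j)}(r)\ge y_t(r)/d$. $\square$

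Together with (2.2), Lemma 2.2 gives

$$P(X_t^*\ge r)\le18d\,y_t(r),\qquad P(X_t^*\le r)\le2e^{-y_t(r)/(192d)}.$$

Up to the values of the constants, this recovers all of [10, Lemma 2.1], including the bounds $y_t(r)^{-k/2}$ for every $k$.

**3. The $\Sigma$-sequence method.** As in [10], call $t_n\downarrow0$ a *$\Sigma$-sequence* if $(t_{n-1}/t_n)t_n^\varepsilon\to0$ for every $\varepsilon>0$. Geometric sequences are examples. For each $\varepsilon>0$, a $\Sigma$-sequence eventually satisfies $t_n\le t_{n-1}\le t_n^{1-\varepsilon}$, so

$$t_{n-1}=t_n^{1+o(1)}.\tag{3.1}$$

Let $X_t$ have additive components. Let $v$ be any positive nondecreasing function on an interval $(0,t_0]$ with $v(0+)=0$, and let $u(s)=\inf\{t:v(t)>s\}$ be its inverse. For $0<s<v(t_0)$ we have $u(s)>0$, and

$$s<v(t)\ \Longrightarrow\ u(s)\le t,\qquad s\ge v(t)\ \Longrightarrow\ u(s)\ge t.\tag{3.2}$$

With $w_\eta(t)=y_{v(t)}(t^{1/\eta})$, Yang's indices are

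$$
\begin{aligned}
\delta_1&=\inf\Bigl\{\eta>0:\liminf_{t\to0}w_\eta(t)=0\Bigr\},\\
\delta_2&=\sup\Bigl\{\eta>0:\sum w_\eta(t_n)^{-1}<\infty\text{ along some $\Sigma$-sequence}\Bigr\},\\
\beta_1&=\sup\Bigl\{\eta>0:\liminf_{t\to0}w_\eta(t)^{-1}=0\Bigr\},\\
\beta_2&=\inf\Bigl\{\eta>0:\sum w_\eta(t_n)<\infty\text{ along some $\Sigma$-sequence}\Bigr\}.
\end{aligned}
$$

The second bound in (2.4) is at most $48d/y_t(r)$. Thus, for any $\kappa>0$ and any sequence $t_n\downarrow0$, the Borel–Cantelli lemma gives

$$\sum w_\kappa(t_n)<\infty\ \Longrightarrow\ X^*_{v(t_n)}\le2\sqrt d\,t_n^{1/\kappa}\ \text{ eventually, a.s.,}\tag{3.3}$$

$$\sum w_\kappa(t_n)^{-1}<\infty\ \Longrightarrow\ X^*_{v(t_n)}>\tfrac12t_n^{1/\kappa}\ \text{ eventually, a.s.}\tag{3.4}$$

Fix $\eta>0$ and put $R(s)=u(s)^{-1/\eta}X_s^*$. We check the four assertions of (1.1).

(i) $\eta>\delta_1$. Choose $\kappa<\eta$ with $\liminf_{t\to0} w_\kappa(t)=0$, and then $t_n\downarrow0$ with $\sum w_\kappa(t_n)<\infty$. By (3.2) and (3.3), eventually $R(v(t_n))\le2\sqrt d\,t_n^{1/\kappa-1/\eta}$, which tends to $0$.

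(ii) $\eta<\beta_1$. In the same way, choose $\kappa>\eta$ and $t_n\downarrow0$ with $\sum w_\kappa(t_n)^{-1}<\infty$. Almost surely $X$ jumps at none of the fixed times $v(t_n)$. So by (3.4), for large $n$ there is $s_n\in(0,v(t_n))$ with $X^*_{s_n}>\frac12t_n^{1/\kappa}$. By (3.2), $R(s_n)\ge\frac12t_n^{1/\kappa-1/\eta}\to\infty$.

For the other two assertions, given a $\Sigma$-sequence and a small $s>0$, choose $n$ with $v(t_n)\le s<v(t_{n-1})$. Then $n\to\infty$ as $s\to0$, and by (3.2),

$$t_{n-1}^{-1/\eta}X^*_{v(t_n)}\le R(s)\le t_n^{-1/\eta}X^*_{v(t_{n-1})}.\tag{3.5}$$

(iii) $\eta>\beta_2$. Then (3.3) applies to some $\kappa<\eta$ and some $\Sigma$-sequence. By (3.1), the right side of (3.5) is at most $t_n^{1/\kappa-1/\eta+o(1)}\to0$.

(iv) $\eta<\delta_2$. Then (3.4) applies to some $\kappa>\eta$ and some $\Sigma$-sequence. By (3.1), the left side of (3.5) is at least $t_n^{1/\kappa-1/\eta+o(1)}\to\infty$.

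This proves (1.1). That in turn forces $\delta_2\le\delta_1$ and $\beta_1\le\beta_2$, while $\delta_1\le\beta_2$ holds by definition. To see when the indices are finite, suppose that for some constants $A,b,\sigma>0$,

$$y_{v(t)}(b)\le At^\sigma,\qquad0<t\le t_0.\tag{3.6}$$

By (2.2), $w_\eta(t)\le2Ab^2t^{\sigma-2/\eta}$ for small $t$. This is summable along $t_n=2^{-n}$ whenever $\eta>2/\sigma$. We have obtained the following result.

THEOREM 3.1. *Let $X_t$ be a process in $\mathbb{R}^d$ with additive components, and let $v$ be positive and nondecreasing with $v(0+)=0$. Then* (1.1) *holds for the inverse $u$ of $v$ and the indices defined above. Under* (3.6), *all four indices are at most $2/\sigma$.*

This contains Yang's theorem. He fixes $b>0$ and a quasiconvex $\phi$, and takes for $v$ a nondecreasing solution of

$$y_{v(t)}(b)=\phi(t).$$

Suppose that $y_s(b)>0$ for all $s>0$. Since $y_s(b)$ is continuous and nondecreasing in $s$ and starts at $0$, a solution exists for small $t$, and every solution is positive with $v(0+)=0$. Quasiconvexity gives $\phi(t)\le\rho^{-1}\phi(t_0)(t/t_0)^\sigma$, which is (3.6). For instance, $\phi(t)=t^p$ produces the continuous function $u(t)=y_t(b)^{1/p}$.

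If instead $y_s(b)=0$ for some $s>0$, then $X$ vanishes on $[0,s]$ by (2.2) and (2.4). The recipe then gives no positive $u$, but Theorem 3.1 applies with $v(t)=u(t)=t$ and all indices equal to $0$.

Yang's condition for sharpness is that, for a slow function $c$ and some $\sigma>0$,

$$y_{v(t_2)}(r)\ge c(r)(t_2/t_1)^\sigma y_{v(t_1)}(r),\qquad0<t_1<t_2\le t_0,\quad0<r\le b.\tag{3.7}$$

THEOREM 3.2. *If $v$ in Theorem* 3.1 *satisfies* (3.7), *then $\delta_1=\delta_2$ and $\beta_1=\beta_2$.*

PROOF. Let $0<\eta<\kappa$ and $\varepsilon=\sigma(\kappa-\eta)/2$. Taking $t_1=r^\kappa$ and $t_2=r^\eta$ in (3.7), we get for small $r$

$$w_\eta(r^\eta)\ge r^{-\varepsilon}w_\kappa(r^\kappa).$$

If $\kappa<\delta_1$, then $w_\kappa$ is bounded away from $0$ near $0$. Hence $w_\eta(2^{-n\eta})^{-1}=O(2^{-n\varepsilon})$, and $\eta\le\delta_2$. If $\eta>\beta_1$, then $w_\eta$ is bounded near $0$. Hence $w_\kappa(2^{-n\kappa})=O(2^{-n\varepsilon})$, and $\beta_2\le\kappa$. Thus $\delta_1\le\delta_2$ and $\beta_2\le\beta_1$. The reverse inequalities were noted above. $\square$

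For a Lévy process, $y_t(r)=th(r)$ with $h=y_1$. Then $v(t)=u(t)=t$ satisfies (3.6) and (3.7) with $\sigma=1$, and $w_\eta(r^\eta)=r^\eta h(r)$. Therefore

$$\delta_1=\delta_2=\inf\Bigl\{\eta>0:\liminf_{r\to0}r^\eta h(r)=0\Bigr\},\qquad\beta_1=\beta_2=\inf\Bigl\{\eta>0:\lim_{r\to0}r^\eta h(r)=0\Bigr\},$$

and (1.1) becomes Pruitt's theorem.
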